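\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{stw}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{uw}[tw]{Remark}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\Sn}{{\mathsf S}}
\newcommand{\zv}{{\zeta_\upsilon}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of existence and uniqueness for the parabolic
obstacle problem with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Klimsiak's existence and uniqueness theorem for the obstacle problem, with one or two quasi-c\`adl\`ag barriers, for semilinear parabolic equations with measure data driven by a semi-Dirichlet form. No result on backward stochastic differential equations is used. The solution is built from r\'eduites by the contraction principle and two Cauchy sequences, which are controlled by one elementary comparison inequality. The construction is the same for one and for two barriers. It also gives necessary and sufficient conditions for existence.
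\end{abstract}

\section{Introduction}

Let $\{B^{(t)}\}$ be a family of regular semi-Dirichlet forms on $L^2(E;m)$ with generators $\mathcal L_t$, and put $E_{0,T}=(0,T)\times E$. Given functions $\varphi,f$, a smooth measure $\mu$ and barriers $h_1\le h_2$, the obstacle problem asks for a function $u$ and a smooth signed measure $\nu$ such that
\begin{equation}\label{eq1.1}
-\frac{\partial u}{\partial t}-\mathcal L_tu=f(\cdot,u)+\mu+\nu,\qquad
u(T,\cdot)=\varphi,\qquad h_1\le u\le h_2,
\end{equation}
where $\nu$ acts only when $u$ touches a barrier. The problem with one barrier is the case $h_2\equiv+\infty$ or $h_1\equiv-\infty$.

Pierre \cite{Pierre} treated the linear problem with $L^2$ data and one irregular barrier. The general case is due to Klimsiak \cite{K}. In his formulation the equation means that
\begin{equation}\label{eq1.2}
u(\bX_t)=\varphi(\bX_\zv)+\int_t^\zv f(\bX_r,u(\bX_r))\,dr
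+\int_t^\zv d(A^\mu_r+A^\nu_r)-\int_t^\zv dM_r
\end{equation}
for $t\in[0,\zv]$. Here $\bX$ is the associated space-time Hunt process, $\zv$ is its exit time from $E_{0,T}$, $A^\mu$ and $A^\nu$ are the additive functionals of $\mu$ and $\nu$, and $M$ is a local martingale. Minimality of $\nu$ is expressed through precise versions:
\begin{equation}\label{eq1.3}
\int_{E_{0,T}}(\hat u-\hat h_1)\,d\nu^+=\int_{E_{0,T}}(\hat h_2-\hat u)\,d\nu^-=0.
\end{equation}
The main result of \cite{K} (Theorems 5.3, 5.4 and 6.3 there) is existence and uniqueness for integrable data and for $f$ continuous and monotone in $u$, with no growth restriction. It covers one barrier, two barriers separated by a difference of potentials (Mokobodzki's condition), and two strictly separated barriers.

The proof in \cite{K} rests on the theory of semilinear equations from \cite{K:JFA} and on the theory of reflected backward stochastic differential equations (BSDEs) from \cite{K:SPA,T}. The latter proceeds from no barrier to one barrier, then to Mokobodzki's condition, and then, by pasting local solutions, to strict separation. To find $\nu$, one further truncates $f$, removes the jumps of the reflecting process and penalizes a second time. Two later papers are close to our subject. Klimsiak \cite{K:NS} builds on the same theory to dispense with separation, and proves a stability estimate of the kind used below. Klimsiak and Rzymowski \cite{KR} first solve the nonlinear equation with one barrier and then, under Mokobodzki's condition, a coupled system of two such equations. Both work under a fixed probability measure, so the passage to a function and a smooth measure is a separate task.

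We treat all cases at once, and we leave $\nu$ aside until $u$ has been found. At first we ask only that $u(\bX)$, corrected by the data, be a submartingale away from $h_1$ and a supermartingale away from $h_2$. This property gives a comparison inequality by a single stopping argument, and it passes to limits without any estimate of $\nu$. For zero data we solve the system
\begin{equation}\label{eq1.4}
p=\Sn\big(h_1+(1-\delta)q\big),\qquad q=\Sn\big((1-\delta)p-h_2\big),
\end{equation}
where $\Sn$ is the r\'eduite. For $\delta=0$ this is Bismut's system \cite{Bismut}, whose solvability requires Mokobodzki's condition. For $\delta\in(0,1)$ it is a strict contraction, whether or not the barriers are separated. The difference $p-q$ solves the problem with barriers $h_1-\delta q$ and $h_2+\delta p$, and we show that $\delta p$ and $\delta q$ tend to zero. Picard iteration and one more Cauchy sequence take care of $f$. Finally, $\nu$ is read off from the canonical decomposition of $u(\bX)$, and only this step uses separation.

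Several ingredients are known. The description by sub- and supermartingales comes from Dynkin games \cite{LM,EP} and is related to the local solutions of \cite{HH}. Approximation of general barriers by regular ones appears in work of Stettner \cite{Stettner} and Zabczyk \cite{Zabczyk}. The step process between strictly separated barriers is taken from \cite[Lemma 3.1]{T}. To our knowledge, the damping in (\ref{eq1.4}), the estimate (\ref{eq4.1}) and the resulting proof are new.

The theorem is proved in Section \ref{sec5}, with conditions that are necessary as well as sufficient. Two hypotheses of \cite{K} have to be read as holding up to the exit time $\zv$. Remarks \ref{uwB} and \ref{uwS} explain this and give counterexamples to the weaker readings. In Section \ref{sec6} we recover the convergence of the penalization schemes of \cite{K}.

\section{Preliminaries}\label{sec2}

We keep the setting of \cite[Section 2]{K}. Thus $E$ is a locally compact separable metric space, and $(\bX,P_z)$ is the Hunt process on $\BR\times E$ associated with $\{B^{(t)}\}$ (see \cite[Chapter 6]{Oshima}). It has lifetime $\zeta$, shifts $\theta_t$ and augmented natural filtration $(\FF_t)$. Its first coordinate is $\upsilon(t)=\upsilon(0)+t$. The cemetery $\Delta$ is the point at infinity, and functions vanish there. We put $\zv=\zeta\wedge(T-\upsilon(0))$.

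Starting points lie in $E_{0,T}$. Processes are adapted and stopped at $\zv$, stopping times do not exceed $\zv$, and $\int_\sigma^\tau$ means $\int_{(\sigma,\tau]}$. Functions are nearly Borel. A \emph{chain} is an increasing sequence of stopping times which is a.s.\ eventually equal to $\zv$. A predictable process of finite variation has integrable variation up to each term of a suitable chain. Its Jordan decomposition is written $K=K^+-K^-$.

A process $Y$ is of class (D) if the variables $Y_\tau$, with $\tau$ a stopping time, are uniformly integrable. We set $\|Y\|=\sup_\tau E_z|Y_\tau|$. For c\`adl\`ag $Y$, stopping when $|Y|$ first exceeds $\ve$ gives
\begin{equation}\label{eq2.1}
P_z\big(\sup\nolimits_t|Y_t|>\ve\big)\le\|Y\|/\ve.
\end{equation}
A function $u$ is \emph{quasi-c\`adl\`ag}, \emph{of class} (D), or \emph{quasi-integrable} if, under $P_z$ for q.e.\ $z$, the process $u(\bX)$ is respectively c\`adl\`ag on $[0,\zv]$, of class (D), or a.s.\ Lebesgue integrable on $[0,\zv]$. By $\mathbb M$ we denote the set of smooth measures $\mu$ on $E_{0,T}$ with $E_zA^{|\mu|}_\zv<\infty$ q.e. A \emph{potential} is a q.e.\ finite function $z\mapsto E_zA^\beta_\zv$, where $\beta$ is a positive smooth measure on $(0,T]\times E$.

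Besides basic semimartingale theory, we use the following classical facts.
\begin{enumerate}[(P1)]
\item Each set of zero capacity is contained in a Borel set of zero capacity which the process started outside it never visits \cite{Oshima}. For $\alpha\ge0$, the $\alpha$-excessive functions of the process killed at $\zv$ are nearly Borel and right-continuous along the paths \cite[Chapters II, III]{BG}.
\item (Meyer's theorem \cite{CW}.) Almost surely, local martingales are continuous at the continuity times of $\bX$, and predictable c\`adl\`ag processes are continuous at the jump times of $\bX$. Natural additive functionals, i.e.\ those having no common jump with $\bX$, are predictable.
\item (Revuz correspondence \cite[Chapter 6]{Oshima}.) Positive smooth measures $\nu$ on $E_{0,T}$ correspond bijectively and additively to the positive natural additive functionals $A^\nu$ of the killed process which are finite on $[0,\zv)$ and do not jump at $\zv$. The measure $g\cdot\nu$ corresponds to $\int g(\bX)\,dA^\nu$. Additivity need only be checked a.s.\ at fixed times \cite{Walsh}.
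\item If $N$ is a special semimartingale under every $P_z$, its canonical decomposition can be chosen independently of $z$. Composing it with $\theta_s$ gives the canonical decomposition of $(N_t\circ\theta_s)_t$ for the filtration $(\FF_{s+t})_t$ \cite[Section 3]{CJPS}.
\item A c\`adl\`ag process $G\ge0$ of class (D) has a smallest c\`adl\`ag supermartingale majorant $Z$, its Snell envelope. It is of class (D), and $E_zZ_\sigma=\sup_{\tau\ge\sigma}E_zG_\tau$ \cite[Appendix I]{DM}.
\end{enumerate}
By (P1) we may discard an exceptional set and assume that countably many given q.e.\ statements hold at every point. We do so without further comment.

The \emph{precise version} of a quasi-c\`adl\`ag function $u$ is the function $\hat u$ satisfying $\hat u(\bX_{t-})=u(\bX)_{t-}$ for $t\in(0,\zv)$. Its existence follows from \cite[Theorem 16.4]{GS} (see \cite[Section 3.2]{K}) and is needed only to state the problem. Let $u\ge h$ be quasi-c\`adl\`ag and let $\nu\ge0$ be smooth. Since $dA^\nu$ does not charge the jump times of $\bX$, (P3) gives
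\begin{equation}\label{eq2.2}
\int_{E_{0,T}}(\hat u-\hat h)\,d\nu=0\iff
\int_0^\zv(u-h)(\bX)_{t-}\,dA^\nu_t=0\quad P_z\mbox{-a.s. for q.e. }z.
\end{equation}

\section{Reflected processes}\label{sec3}

In this section $z$ is fixed, and $\zv$ may be replaced throughout by any smaller stopping time. Let $C$ be a predictable c\`adl\`ag process of finite variation with $C_0=0$. Let $L\le U$ be c\`adl\`ag processes, where $L\equiv-\infty$ and $U\equiv+\infty$ are allowed. Inequalities involving barriers are required only on $[0,\zv)$.

\begin{df}
A c\`adl\`ag process $Y$ of class (D) is \emph{$(C,L,U)$-reflected} if $L\le Y\le U$ and, for all $\ve>0$ and all stopping times $\sigma\le\tau$ with $E_z\int_\sigma^\tau|dC|<\infty$,
\begin{align}
Y\ge L+\ve\mbox{ on }[\sigma,\tau)\mbox{ a.s.}&\ \Longrightarrow\
E_zY_\sigma\le E_z(Y_\tau+C_\tau-C_\sigma),\label{sub}\\
Y\le U-\ve\mbox{ on }[\sigma,\tau)\mbox{ a.s.}&\ \Longrightarrow\
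E_zY_\sigma\ge E_z(Y_\tau+C_\tau-C_\sigma).\label{sup}
\end{align}
\end{df}

\begin{lm}\label{comp}
Let $Y$ be $(C,L,U)$-reflected and let $Y'$ be $(C',L',U')$-reflected. Suppose that $L\le L'+D$ and $U\le U'+D$ for a c\`adl\`ag process $D\ge0$. Then for all $\sigma\le\tau$,
\[
E_z(Y_\sigma-Y'_\sigma)^+\le E_z(Y_\tau-Y'_\tau)^+
+E_z\int_\sigma^\tau\mathbf 1_{\{Y_->Y'_-\}}\,d(C-C')^++\|D\|.
\]
\end{lm}
\begin{proof}
Put $Z=Y-Y'$ and $\gamma=\inf\{t\ge\sigma:Z_t\le D_t+\ve\}\wedge\tau$. On $[\sigma,\gamma)$ we have $Y\ge L+\ve$ and $Y'\le U'-\ve$. Take a chain $\{\kappa_k\}$ along which $C$ and $C'$ have integrable variation, and set $\gamma_k=\sigma\vee(\gamma\wedge\kappa_k)$. Apply (\ref{sub}) to $Y$ and (\ref{sup}) to $Y'$ on $[\sigma,\gamma_k)$, and subtract. Since $\gamma=\sigma$ on $\{Z_\sigma\le0\}$ and $Z_->0$ on $(\sigma,\gamma]$, we get
\[
E_zZ_\sigma^+\le E_zZ_{\gamma_k}^++E_z\int_\sigma^\tau\mathbf 1_{\{Z_->0\}}\,d(C-C')^+.
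\]
Let $k\to\infty$, use $Z_\gamma^+\le Z_\tau^++D_\gamma+\ve$, and let $\ve\to0$.
\end{proof}

\begin{lm}\label{closed}
Let $Y^n$ be $(C^n,L^n,U^n)$-reflected, with $L^n\le L$ and $U\le U^n$. Suppose that $C^n,C$ are continuous and that $\int_0^\zv|d(C^n-C)|\to0$ in probability. If $Y$ is c\`adl\`ag of class {\rm(D)}, $L\le Y\le U$ and $\|Y^n-Y\|\to0$, then $Y$ is $(C,L,U)$-reflected.
\end{lm}
\begin{proof}
Suppose that $Y\ge L+2\ve$ on $[\sigma,\tau)$ and $E_z\int_\sigma^\tau|dC|<\infty$. Put
\[
\tau_n=\inf\Big\{t\ge\sigma:|Y^n_t-Y_t|+\int_\sigma^t|d(C^n-C)|\ge\ve\Big\}\wedge\tau.
\]
Then (\ref{sub}) applies to $Y^n$ on $[\sigma,\tau_n)$, and $P_z(\tau_n<\tau)\to0$ by (\ref{eq2.1}). The variation of $C^n-C$ on $[\sigma,\tau_n]$ is at most $\ve$, so it tends to zero in $L^1$. By uniform integrability we obtain (\ref{sub}) for $Y$ in the limit. The proof of (\ref{sup}) is symmetric.
\end{proof}

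\begin{lm}\label{dec}
Let $Y$ be c\`adl\`ag of class {\rm(D)}, with $L\le Y\le U$.
\begin{enumerate}
\item[\rm(i)] Suppose that $Y+C+K$ is a local martingale, where $K$ is predictable, of finite variation, $K_0=0$ and
\begin{equation}\label{sk}
\mathbf 1_{\{Y_->L_-\}}\,dK^+=\mathbf 1_{\{Y_-<U_-\}}\,dK^-=0.
\end{equation}
Then $Y$ is $(C,L,U)$-reflected.
\item[\rm(ii)] If $Y$ is $(C,L,U)$-reflected and some semimartingale $H$ satisfies $L\le H\le U$, then such a process $K$ exists.
\end{enumerate}
\end{lm}
\begin{proof}
(i) If $Y\ge L+\ve$ on $[\sigma,\tau)$, then $Y_->L_-$ on $(\sigma,\tau]$, so $K$ is nonincreasing on $[\sigma,\tau]$. Hence $Y+C-C_\sigma$ is a local submartingale there. It is of class (D) when $E_z\int_\sigma^\tau|dC|<\infty$. This gives (\ref{sub}), and (\ref{sup}) is symmetric.

(ii) Let $Z$ be the Snell envelope of $|Y|$. The semimartingale $(-Z)\vee(H\wedge Z)$ also lies between $L$ and $U$. We may therefore assume that $H$ is of class (D), and hence special. Choose a predictable $B$ of finite variation, with $B_0=0$, such that $H+B$ is a local martingale. By (i), $H$ is $(B,L,U)$-reflected. Lemma \ref{comp} now says that both processes
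\[
(Y-H)^\pm+\int_0^\cdot|d(C-B)|
\]
are local submartingales. Thus $Y$ is a semimartingale, and it is special because it is of class (D). Let $-K$ be the predictable part in the canonical decomposition of $Y+C$.

For rational $r,\ve>0$ put $\sigma=r\wedge\zv$ and $\tau=\inf\{t\ge\sigma:Y_t<L_t+\ve\}\wedge\zv$. By (\ref{sub}), applied to subintervals, $Y+C$ is a local submartingale on $[\sigma,\tau]$. So $dK^+$ does not charge $(\sigma,\tau]$. These countably many intervals cover $\{Y_->L_-\}$. The argument for $K^-$ is the same.
\end{proof}

\section{Weak solutions}\label{sec4}

In this section functions are defined on $E_{0,T}$ and extended by zero, so that they vanish at $\bX_\zv$. Let $\DD$ be the space of functions $v$ such that $v(\bX)$ is c\`adl\`ag and of class (D) under every $P_z$. Put $\|v\|_z=\sup_\tau E_z|v(\bX_\tau)|$.

If $\{v_n\}\subset\DD$ is Cauchy for each of these seminorms, then it converges for each of them to some $v\in\DD$. Indeed, it has a pointwise limit $v$, since $|v_n(z)-v_m(z)|\le\|v_n-v_m\|_z$. By (\ref{eq2.1}), under $P_z$ a subsequence of $v_n(\bX)$ converges a.s.\ uniformly, necessarily to $v(\bX)$. Fatou's lemma gives $\|v_n-v\|_z\to0$, and this convergence preserves class (D). Consequently the contraction principle holds in $\DD$ for maps which contract all the seminorms by a common factor.

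\subsection{R\'eduites}

The next lemma is classical. We include a proof in the form we need.

\begin{lm}\label{red}
If $g^+\in\DD$, there is $\Sn g\in\DD$ such that $Z=(\Sn g)(\bX)$ is the Snell envelope of $g^+(\bX)$ under every $P_z$. Moreover,
\begin{enumerate}
\item[\rm(a)] $\|\Sn g_1-\Sn g_2\|_z\le\|g_1^+-g_2^+\|_z$,
\item[\rm(b)] if $\ve>0$ and $Z\ge g(\bX)+\ve$ on $[\sigma,\tau)$, then $E_zZ_\sigma=E_zZ_\tau$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $(R_\alpha)$ be the resolvent of the killed process. Set
\[
v_0=g^+,\qquad v_{k+1}=v_k\vee\sup_{0<\alpha\in\mathbb Q}\alpha R_\alpha v_k,\qquad v=\lim_kv_k.
\]
Then $\alpha R_\alpha v\le v$ for rational $\alpha$, and by Fatou's lemma for all $\alpha>0$. Hence $\alpha R_\alpha v$ increases, as $\alpha\to\infty$, to an excessive function $\Sn g\le v$. Right-continuity of $g^+(\bX)$ gives $\Sn g\ge\liminf_\alpha\alpha R_\alpha g^+\ge g^+$. Let $Z'$ be a c\`adl\`ag $P_z$-supermartingale majorizing $g^+(\bX)$. By induction and the Markov property, $v_k(\bX_t)\le Z'_t$ a.s.\ for all $k$ and $t$. Together with (P1) and (P5), this proves the first assertion.

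By minimality, $|\Sn g_1-\Sn g_2|\le\Sn|g_1^+-g_2^+|$, so (a) follows from (P5). For (b), choose $\gamma_n\ge\sigma$ with $E_zg^+(\bX_{\gamma_n})\to E_zZ_\sigma$. We may take $\gamma_n=\zv$ wherever $g(\bX_{\gamma_n})\le0$. Then
\[
\ve P_z(\gamma_n<\tau)\le E_z\big(Z_{\gamma_n}-g^+(\bX_{\gamma_n})\big)
\le E_zZ_\sigma-E_zg^+(\bX_{\gamma_n})\to0.
\]
Hence $E_zg^+(\bX_{\gamma_n})\le E_zZ_{\gamma_n\wedge\tau}\to E_zZ_\tau$. This gives $E_zZ_\sigma\le E_zZ_\tau$, and the reverse inequality holds because $Z$ is a supermartingale.
\end{proof}

\subsection{Linear equations}

In the rest of the section $h_1\le h_2$ are quasi-c\`adl\`ag and $h_1^+,h_2^-\in\DD$. The cases $h_1\equiv-\infty$ and $h_2\equiv+\infty$ are included.

\begin{df}
Let $g$ be quasi-integrable. We call $u\in\DD$ a \emph{weak solution} for $(g,h_1,h_2)$ if $u(\bX)$ is $\big(\int_0^\cdot g(\bX_r)\,dr,h_1(\bX),h_2(\bX)\big)$-reflected under every $P_z$.
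\end{df}

\begin{stw}\label{lin}
If $R_0|g|<\infty$, there is a unique weak solution for $(g,h_1,h_2)$.
\end{stw}
\begin{proof}
Uniqueness follows from Lemma \ref{comp}. The process $R_0g(\bX)+\int_0^\cdot g(\bX_r)\,dr$ is a uniformly integrable martingale. Subtracting $R_0g\in\DD$ from the solution and the barriers, we may assume that $g=0$.

Let $\delta\in(0,1)$. By Lemma \ref{red}(a), the map
\[
(p,q)\mapsto\big(\Sn(h_1+(1-\delta)q),\ \Sn((1-\delta)p-h_2)\big)
\]
on $\DD^2$ contracts each seminorm $\|p\|_z\vee\|q\|_z$ by the factor $1-\delta$. Its iterates starting from $(0,0)$ converge to a solution $(p_\delta,q_\delta)$ of (\ref{eq1.4}).

The function $u_\delta=p_\delta-q_\delta$ is a weak solution for $(0,h_1-\delta q_\delta,h_2+\delta p_\delta)$. Indeed,
\[
u_\delta-(h_1-\delta q_\delta)=p_\delta-\big(h_1+(1-\delta)q_\delta\big)\ge0.
\]
If this quantity is at least $\ve$ along the path on $[\sigma,\tau)$, then $E_zp_\delta(\bX_\sigma)=E_zp_\delta(\bX_\tau)$ by Lemma \ref{red}(b). Since $q_\delta(\bX)$ is a supermartingale, (\ref{sub}) follows. The upper barrier is treated symmetrically.

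We claim that $d_\delta=\delta(p_\delta+q_\delta)$ satisfies
\begin{equation}\label{eq4.1}
\lim_{\delta\to0}\|d_\delta\|_z=0\quad\mbox{for every }z.
\end{equation}
Fix $z$ and $\ve>0$. The process $G=(h_1^+-h_2^-)(\bX)$ is c\`adl\`ag, of class (D), and lies between the barriers. The times $\sigma_0=0$, $\sigma_{j+1}=\inf\{t>\sigma_j:|G_t-G_{\sigma_j}|>\ve\}\wedge\zv$ form a chain. The step process $G'=\sum_{j<k}G_{\sigma_j}\mathbf 1_{[\sigma_j,\sigma_{j+1})}$ satisfies
\[
|G-G'|\le\ve+|G|\mathbf 1_{\{\sigma_k<\zv\}},
\]
so we can fix $k$ with $\|G-G'\|\le2\ve$. As $G'$ has integrable variation and vanishes at $\zv$, we have $G'=W^1-W^2$ with the nonnegative supermartingales
\[
W^1_t=E_z\Big(\int_t^\zv(dG')^-\Big|\FF_t\Big),\qquad
W^2_t=E_z\Big(\int_t^\zv(dG')^+\Big|\FF_t\Big).
\]
Let $Z$ be the Snell envelope of $|G-G'|$, so that $E_zZ_0\le2\ve$. Since $h_1(\bX)-Z\le W^1-W^2\le h_2(\bX)+Z$, the supermartingales $\bar W^i=W^i+Z/\delta$ satisfy
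\[
h_1(\bX)+(1-\delta)\bar W^2\le\bar W^1,\qquad
(1-\delta)\bar W^1-h_2(\bX)\le\bar W^2.
\]
By induction and minimality of Snell envelopes, $(\bar W^1,\bar W^2)$ dominates every iterate along the paths. Hence $p_\delta(\bX)\le\bar W^1$ and $q_\delta(\bX)\le\bar W^2$, and
\[
\|d_\delta\|_z\le\delta E_z(W^1_0+W^2_0)+4\ve.
\]
Since $W^1,W^2$ do not depend on $\delta$, this proves (\ref{eq4.1}).

Lemma \ref{comp} with $\tau=\zv$ gives $\|u_\delta-u_{\delta'}\|_z\le2\|d_\delta+d_{\delta'}\|_z$. So $u_{1/n}$ converges in $\DD$. The limit lies between $h_1$ and $h_2$ by (\ref{eq4.1}), and it is a weak solution by Lemma \ref{closed}.
\end{proof}

\subsection{Semilinear equations}

\begin{stw}\label{nonlin}
Let $f(z,y)$ be continuous and nonincreasing in $y$. Suppose that $f(\cdot,y)$ is quasi-integrable for every $y$, and that $f(\cdot,a)=0$ for some $a\in\DD$. Then some $u\in\DD$ is a weak solution for $(f(\cdot,u),h_1,h_2)$.
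\end{stw}
\begin{proof}
Suppose first that $f$ is $n$-Lipschitz in $y$. For $v\in\DD$ we have $R_0|f(\cdot,v)|(z)\le nT\|v-a\|_z$, so there is a weak solution $\Phi v$ for $(f(\cdot,v),h_1,h_2)$. By Lemma \ref{comp},
\[
E_z|\Phi v-\Phi v'|(\bX_\sigma)\le nE_z\int_\sigma^\zv|v-v'|(\bX_r)\,dr.
\]
Iteration gives $\|\Phi^kv-\Phi^kv'\|_z\le\frac{(nT)^k}{k!}\|v-v'\|_z$. Hence $\Phi$ has a fixed point.

In general we use the Yosida approximations $f_n(z,y)=f(z,y_n)$, where $y_n$ is the root of $y_n-f(z,y_n)/n=y$. They are nonincreasing and $n$-Lipschitz in $y$, satisfy $|f_n|\le|f|$, and converge to $f$ locally uniformly in $y$. In particular $f_n(\cdot,a)=0$. Let $u_n$ be a weak solution for $(f_n(\cdot,u_n),h_1,h_2)$, and put $b=\Sn(h_1^+\vee h_2^-\vee|a|)$. The supermartingale $b(\bX)$ is $(0,b(\bX),+\infty)$-reflected, and $f_n(\cdot,u_n)\le0$ on $\{u_n>b\}$. So $u_n\le b$ by Lemma \ref{comp}. By symmetry, $|u_n|\le b$.

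Set
\[
F=|f(\cdot,b)|+|f(\cdot,-b)|,\qquad e_n(z)=\sup_{|y|\le b(z)}|f_n(z,y)-f(z,y)|.
\]
Then $e_n\le2F$ and $e_n\to0$ pointwise. Since $f$ is monotone and the paths of $b(\bX)$ are bounded, $F$ is quasi-integrable. Thus $\tau_k=\inf\{t:\int_0^tF(\bX_r)\,dr\ge k\}\wedge\zv$ is a chain. On $\{u_n>u_m\}$ we have $f_n(\cdot,u_n)-f_m(\cdot,u_m)\le e_n+e_m$. Therefore Lemma \ref{comp}, applied on $[\sigma,\sigma\vee\tau_k]$ for each $\sigma$, gives
\[
\|u_n-u_m\|_z\le2\sup_\tau E_z\big(b(\bX_\tau)\mathbf 1_{\{\tau_k<\zv\}}\big)
+E_z\int_0^{\tau_k}(e_n+e_m)(\bX_r)\,dr.
\]
The first term is small for large $k$, because $b$ is of class (D). For fixed $k$ the second tends to zero by dominated convergence. Hence $u_n$ converges to some $u\in\DD$. Finally, $f_n(\cdot,u_n)\to f(\cdot,u)$ pointwise and $|f_n(\cdot,u_n)|\le F$, so Lemma \ref{closed} applies.
\end{proof}

\section{PDEs with one or two reflecting barriers}\label{sec5}

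Let $\varphi$ and $f$ be Borel functions and let $\mu$ be a smooth measure on $E_{0,T}$. Let $h_1\le h_2$ be quasi-c\`adl\`ag, again allowing $h_1\equiv-\infty$ and $h_2\equiv+\infty$. We write
\[
\xi=\varphi(\bX_\zv),\qquad L=h_1(\bX),\qquad U=h_2(\bX),
\]
and, for a given function $u$,
\[
Y=u(\bX),\qquad C=\int_0^\cdot f(\bX_r,Y_r)\,dr+A^\mu.
\]

\begin{df}
Let $u$ be quasi-c\`adl\`ag of class (D), and let $\nu$ be a smooth measure on $E_{0,T}$. As in \cite{K}, the pair $(u,\nu)$ is a \emph{solution} of OP$(\varphi,f+d\mu,h_1,h_2)$ if
\begin{enumerate}[(a)]
\item for q.e.\ $z$, (\ref{eq1.2}) holds $P_z$-a.s.\ with a local martingale $M$ and with $C,A^\nu$ of finite variation on $[0,\zv]$,
\item $h_1\le u\le h_2$ q.e.\ on $E_{0,T}$,
\item (\ref{eq1.3}) holds. For an infinite barrier this means that the corresponding part of $\nu$ vanishes.
\end{enumerate}
We call $(u,\nu)$ a \emph{local solution} if (a) is weakened as follows. For q.e.\ $z$, $C$ has finite variation, $Y_\zv=\xi$, and there are stopping times $\rho_k\nearrow\zv$ such that $Y_{\rho_k}\to\xi$, $A^{|\nu|}_{\rho_k}<\infty$, and $Y+C+A^\nu$ is a local martingale on each $[0,\rho_k]$.
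\end{df}

The hypotheses on the data are those of \cite{K}.
\begin{enumerate}[(H1)]
\item $\mu$ and $f(\cdot,0)\,dt\otimes m$ belong to $\mathbb M$, and $E_z|\xi|<\infty$ q.e.
\item There is $\lambda\in\BR$ such that $y\mapsto f(z,y)-\lambda y$ is nonincreasing for all $z$.
\item $f(z,\cdot)$ is continuous for all $z$.
\item $f(\cdot,y)$ is quasi-integrable for all $y$.
\item $h_1^+$ and $h_2^-$ are of class (D).
\end{enumerate}
Let $\Gamma=\{\bX_{\zv-}=\bX_\zv\}$ be the event that $\bX$ leaves $E_{0,T}$ without a jump. We consider a boundary condition and a separation condition, each under $P_z$ for q.e.\ $z$.
\begin{enumerate}
\item[(B)] $L_{\zv-}\le\xi\le U_{\zv-}$ a.s.\ on $\Gamma$.
\item[(S)] Some semimartingale lies between $L$ and $U$ on $[0,\zv)$.
\end{enumerate}

\begin{uw}\label{uwL}
Under (H2),
\[
\sup_{|y|\le k}|f(\cdot,y)|\le|f(\cdot,k)|+|f(\cdot,-k)|+2|\lambda|k.
\]
So (H4) implies that $f(\cdot,v)$ is quasi-integrable for every quasi-c\`adl\`ag $v$. Now multiply $u,\nu,\mu,h_1,h_2$ by $e^{\lambda s}$, where $s$ is the time variable, multiply $\varphi$ by $e^{\lambda T}$, and replace $f$ by $e^{\lambda s}f(s,x,e^{-\lambda s}y)-\lambda y$. Integration by parts shows that this gives an equivalent problem, and all the conditions above are preserved. In the proofs we therefore assume that $f$ is nonincreasing in $y$.
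\end{uw}

\begin{tw}\label{uniq}
Under {\rm(H2)}, the problem {\rm OP}$(\varphi,f+d\mu,h_1,h_2)$ has at most one local solution. In particular, it has at most one solution.
\end{tw}
\begin{proof}
Let $(u,\nu)$ be a local solution. By (\ref{eq2.2}) and Lemma \ref{dec}(i), $Y$ is $(C,L,U)$-reflected on each $[0,\rho_k]$. Write (\ref{sub}) and (\ref{sup}) for $\sigma\wedge\rho_k$ and $\tau\wedge\rho_k$, and let $k\to\infty$. Since $Y$ is of class (D), $Y_{\rho_k}\to Y_\zv$, and $C$ does not jump at $\zv$, we see that $Y$ is reflected on $[0,\zv]$.

If $(u',\nu')$ is another local solution, apply Lemma \ref{comp} with $\sigma=0$, $\tau=\zv$ and $D=0$. The integral vanishes because $f$ is nonincreasing. Hence $u\le u'$ q.e., and by symmetry $u=u'$ q.e. Uniqueness of the canonical decomposition gives $A^\nu=A^{\nu'}$ on $[0,\zv)$, so $\nu=\nu'$.
\end{proof}

\begin{tw}\label{exist}
Assume {\rm(H1)--(H5)}.
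\begin{enumerate}
\item[\rm(i)] {\rm OP}$(\varphi,f+d\mu,h_1,h_2)$ has a solution if and only if {\rm(B)} and {\rm(S)} hold.
\item[\rm(ii)] Suppose that {\rm(B)} holds, the barriers are finite, and $h_1<h_2$, $\hat h_1<\hat h_2$ q.e.\ on $E_{0,T}$. Then there is a local solution. It is a solution if, in addition, $L_{\zv-}<U_{\zv-}$ a.s.\ on $\Gamma$.
\end{enumerate}
\end{tw}
\begin{proof}
If $(u,\nu)$ is a solution, then $Y$ is a semimartingale between the barriers. By (P2) and (P3), no term of (\ref{eq1.2}) jumps at $\zv$ on $\Gamma$. So $Y_{\zv-}=\xi$ on $\Gamma$, which gives (B). We now prove the two existence statements together.

\emph{Step 1: the function $u$.} Put $B=\int_0^\cdot f(\bX_r,0)\,dr+A^\mu$. Let $w(z)=E_z(\xi+B_\zv)$ on $E_{0,T}$, and let $w(T,\cdot)=\varphi$. By (H1), $w$ is a difference of finite excessive functions on $E_{0,T}$. By (P1) and the Markov property, $w(\bX)+B$ is a c\`adl\`ag uniformly integrable martingale. Apply Proposition \ref{nonlin} to the function $f(z,y+w(z))-f(z,0)$, the barriers $h_i-w$, and $a=-w\mathbf 1_{E_{0,T}}$. Adding $w$ to the result, we get a function $u$ such that, under every $P_z$, the process $Y=u(\bX)$ is $(C,L,U)$-reflected and $Y_\zv=\xi$.

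\emph{Step 2: the process $K$.} In case (i) put $\rho_k=\zv$. In case (ii) put $G=(L+U)/2$ and
\[
\rho_0=0,\qquad\rho_{k+1}=\inf\{t>\rho_k:G_{\rho_k}\notin[L_t,U_t]\}\wedge\zv.
\]
The semimartingale $\sum_{j<k}G_{\rho_j}\mathbf 1_{[\rho_j,\rho_{j+1})}$ lies between $L$ and $U$ on $[0,\rho_k)$. On the event $\Lambda=\{\rho_k<\zv\mbox{ for all }k\}$ the times $\rho_k$ increase strictly to a limit $\rho$. By quasi-left-continuity, $\bX$ is continuous at $\rho$. Letting $k\to\infty$ in $G_{\rho_k}\notin(L_{\rho_{k+1}},U_{\rho_{k+1}})$ gives $L_{\rho-}=U_{\rho-}$. Since $\hat h_1<\hat h_2$, this forces $\rho=\zv$. Thus $\Lambda\subset\Gamma$, and by (B) we have $L_{\zv-}=Y_{\zv-}=U_{\zv-}=\xi$ on $\Lambda$. Under the additional assumption in (ii), $\Lambda$ is null, so (S) holds and we are in case (i).

In both cases, then, $\rho_k\nearrow\zv$ and $Y_{\rho_k}\to\xi$. Lemma \ref{dec}(ii) gives a predictable process $K$ on $[0,\rho_k]$ which satisfies (\ref{sk}) and makes $Y+C+K$ a local martingale. By uniqueness of the canonical decomposition, these processes are consistent in $k$. By (P4), they can be chosen independently of $z$.

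On $\{\rho_k=\zv\}$ the process $K$ does not jump at $\zv$. Outside $\Gamma$ this follows from (P2). On $\Gamma$ the local martingale and $C$ are continuous at $\zv$, so the jump of $K$ equals $Y_{\zv-}-\xi$. If it were positive, (\ref{sk}) and (B) would give $Y_{\zv-}=L_{\zv-}\le\xi$, a contradiction. A negative jump is excluded in the same way.

\emph{Step 3: the measure $\nu$.} Fix $s\ge0$ and work on $\{s<\zv\}$ with the filtration $(\FF_{s+t})_t$. The process $N=Y-Y_0+C$ satisfies
\[
N_{s+t}-N_s=N_t\circ\theta_s.
\]
Adding $K_{s+t}-K_s$ to the left side gives a local martingale up to time $(\rho_k-s)^+$. By (P4), applied to $N$ stopped at $\rho_k$, adding $K_t\circ\theta_s$ to the right side gives a local martingale up to time $\rho_k\circ\theta_s$. Both added processes are predictable and of finite variation, so they agree up to the smaller of these times. Letting $k\to\infty$, we get
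\[
K_{s+t}=K_s+K_t\circ\theta_s,\qquad s+t<\zv.
\]
The Jordan parts $K^\pm$ inherit this identity. Extend them to $\zv$ by left continuity, which agrees with Step 2, and keep them constant afterwards. They are then positive additive functionals, and they are natural by (P2).

By (P3), $K^+=A^{\nu_1}$ and $K^-=A^{\nu_2}$ for positive smooth measures $\nu_1,\nu_2$ on $E_{0,T}$. These are mutually singular, because $dA^{\nu_1\wedge\nu_2}\le dK^+\wedge dK^-=0$. Put $\nu=\nu_1-\nu_2$. Then (\ref{sk}) and (\ref{eq2.2}) give (\ref{eq1.3}). So $(u,\nu)$ is a local solution, and it is a solution in case (i).
\end{proof}

\begin{wn}\label{cor}
Assume {\rm(H1)--(H5)} and {\rm(B)}. Then {\rm OP}$(\varphi,f+d\mu,h_1,h_2)$ has a unique solution if there is only one barrier, or if $h_1\le v\le h_2$ q.e.\ on $E_{0,T}$ for some difference of potentials $v$.
\end{wn}
\begin{proof}
Condition (S) holds with $(\Sn h_1)(\bX)$ if $h_2\equiv+\infty$, with $-\Sn(-h_2)(\bX)$ if $h_1\equiv-\infty$, and with $v(\bX)$ in the last case.
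\end{proof}

\begin{uw}\label{uwB}
On $\{\zv<\zeta\}$, condition (B) is the standing assumption $\hat h_1(T,\cdot)\le\varphi\le\hat h_2(T,\cdot)$ of \cite{K}. On the rest of $\Gamma$ the process reaches $\Delta$ continuously, and (B) is the same inequality for the boundary value $0$. This part is automatic if $h_1^+$ and $h_2^-$ are dominated by potentials, which is how class (D) is described in the introduction of \cite{K}. Indeed, by (P2) a potential $v$ satisfies $v(\bX)_{\zeta-}=0$ on that event. If class (D) means only uniform integrability, as here and in \cite[Section 5]{K}, this part has to be assumed. For example, for Brownian motion killed on leaving $(0,1)$, with $h_1=\varphi=1$, $f=0$ and $\mu=0$, condition (B) fails and there is no solution.
\end{uw}

\begin{uw}\label{uwS}
For strictly separated barriers, the argument in \cite[Remark 6.2]{K} uses the strict inequality of left limits at $\zv$ as well. This is the last case of Theorem \ref{exist}(ii). Separation on $E_{0,T}$ alone does not imply (S), as the following variant of an example in \cite[Section 3]{K:NS} shows. Take a conservative process, zero data, and
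\[
h_1(s,x)=(T-s)\cos\frac{\pi}{T-s},\qquad h_2(s,x)=h_1(s,x)+(T-s)^2.
\]
From $s=T-1/j$ to $s=T-1/(j+1)$, any process between the barriers has an increment of sign $(-1)^{j+1}$ and size at least $1/(j+1)$. The signs are deterministic and the sizes are not summable, so the process is not a semimartingale. In such a case a local solution is all that can be obtained.
\end{uw}

\section{Penalization}\label{sec6}

Penalization was not needed above. Its convergence follows from the same lemmas once the limit is known to exist.

\begin{stw}
Assume {\rm(H1)--(H5)} and {\rm(B)}, with $h_1$ finite, and let $(u,\nu)$ be a local solution of {\rm OP}$(\varphi,f+d\mu,h_1,h_2)$. For $n\ge0$ put $f^{(n)}(z,y)=f(z,y)+n(y-h_1(z))^-$, and let $(u_n,-\eta_n)$ be the solution of {\rm OP}$(\varphi,f^{(n)}+d\mu,-\infty,h_2)$. Then $u_n\nearrow u$ q.e.\ and $\eta_n\nearrow\nu^-$.
\end{stw}
\begin{proof}
The solutions exist by Corollary \ref{cor}. Write $Y^n,C^n$ for the corresponding processes. Since $f^{(n)}\le f^{(n+1)}$ and $f^{(n)}(\cdot,u)=f(\cdot,u)$, Lemma \ref{comp} gives $u_n\le u_{n+1}\le u$. Hence $|f(\cdot,u_n)|\le F:=|f(\cdot,u_0)|+|f(\cdot,u)|$. Put $V=\int_0^\cdot F(\bX_r)\,dr+A^{|\mu|}$.

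Fix $z$ and $\ve>0$, and let $\sigma=\inf\{t:Y_t\le L_t+\ve\}\wedge\zv$. On $[0,\sigma]$ the process $Y$ is $(C,-\infty,U)$-reflected. So, by Lemma \ref{comp},
\begin{equation}\label{eq6.1}
u(z)-u_n(z)\le E_z(Y_\sigma-Y^n_\sigma).
\end{equation}
Put
\[
\kappa=\inf\Big\{t\ge\sigma:\int_\sigma^tF(\bX_r)\,dr\ge1\Big\}\wedge\zv,\qquad
\tau_n=\inf\{t\ge\sigma:Y^n_t\ge L_t-\ve\}\wedge\kappa.
\]
On $[\sigma,\tau_n)$ we have $Y^n\le L-\ve\le U-\ve$, so (\ref{sup}) gives
\[
E_zY^n_\sigma\ge E_zY^n_{\tau_n}-E_z(V_{\tau_n}-V_\sigma)+n\ve E_z(\tau_n-\sigma).
\]
Since $Y^0\le Y^n\le Y$ and $E_z(V_\kappa-V_\sigma)<\infty$, the decreasing sequence $\tau_n$ tends to $\sigma$ a.s. On $\{\sigma<\zv\}$ we therefore have $\tau_n<\kappa$ for large $n$, and
\[
\liminf_nY^n_{\tau_n}\ge L_\sigma-\ve\ge Y_\sigma-2\ve.
\]
On $\{\sigma=\zv\}$ we have $Y^n_{\tau_n}=\xi=Y_\sigma$. By uniform integrability, $\liminf_nE_zY^n_\sigma\ge E_zY_\sigma-2\ve$. With (\ref{eq6.1}) this proves that $u_n\nearrow u$.

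If $Z\ge0$ is a special semimartingale, the Tanaka--Meyer formula shows that $\int\mathbf 1_{\{Z_-=0\}}\,dZ$ is increasing. Hence so is its predictable part. Apply this to $Z=Y-Y^n$ on $[0,\rho_k]$. The set $\{Y^n_-=U_-\}$ carries $dA^{\eta_n}$, and on this set $Z_-=0$ and $dC=dC^n$. Thus $dA^{\eta_n}\le-dA^\nu$ there, which gives $\eta_n\le\nu^-$. The same argument with $Z=Y^{n+1}-Y^n$ gives $\eta_n\le\eta_{n+1}$.

Let $\eta=\sup_n\eta_n\le\nu^-$. The processes
\[
Y^n+\int_0^\cdot f(\bX_r,Y^n_r)\,dr+A^\mu-A^{\eta_n}
\]
are local supermartingales. Stop them no later than $\rho_k$, at a time where $V$ and $A^{|\nu|}$ are integrable. They are then supermartingales, and they converge in $L^1$ at each time. So their limit $Y+C-A^\eta$ is a local supermartingale on each $[0,\rho_k]$. This means that $A^\nu+A^\eta$ is increasing, that is, $\nu^-\le\nu^++\eta$. Since $\nu^+$ and $\nu^-$ are mutually singular, $\nu^-\le\eta$.
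\end{proof}

\begin{thebibliography}{99}

\bibitem{Bismut} J.-M. Bismut, Sur un probl\`eme de Dynkin, \emph{Z. Wahrsch. Verw. Gebiete} 39 (1977), 31--53.

\bibitem{BG} R. M. Blumenthal and R. K. Getoor, \emph{Markov Processes and Potential Theory}, Academic Press, 1968.

\bibitem{CW} K. L. Chung and J. B. Walsh, Meyer's theorem on predictability, \emph{Z. Wahrsch. Verw. Gebiete} 29 (1974), 253--256.

\bibitem{CJPS} E. \c{C}inlar, J. Jacod, P. Protter and M. J. Sharpe, Semimartingales and Markov processes, \emph{Z. Wahrsch. Verw. Gebiete} 54 (1980), 161--219.

\bibitem{DM} C. Dellacherie and P.-A. Meyer, \emph{Probabilities and Potential B}, North-Holland, 1982.

\bibitem{EP} E. Ekstr\"om and G. Peskir, Optimal stopping games for Markov processes, \emph{SIAM J. Control Optim.} 47 (2008), 684--702.

\bibitem{GS} R. K. Getoor and M. J. Sharpe, Naturality, standardness, and weak duality for Markov processes, \emph{Z. Wahrsch. Verw. Gebiete} 67 (1984), 1--62.

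\bibitem{HH} S. Hamad\`ene and M. Hassani, BSDEs with two reflecting barriers: the general result, \emph{Probab. Theory Related Fields} 132 (2005), 237--264.

\bibitem{K:JFA} T. Klimsiak, Semi-Dirichlet forms, Feynman--Kac functionals and the Cauchy problem for semilinear parabolic equations, \emph{J. Funct. Anal.} 268 (2015), 1205--1240.

\bibitem{K:SPA} T. Klimsiak, Reflected BSDEs on filtered probability spaces, \emph{Stochastic Process. Appl.} 125 (2015), 4204--4241.

\bibitem{K} T. Klimsiak, Obstacle problem for evolution equations involving measure data and operator corresponding to semi-Dirichlet form, arXiv:1612.07274.

\bibitem{K:NS} T. Klimsiak, Non-semimartingale solutions of reflected BSDEs and applications to Dynkin games, arXiv:1804.10880.

\bibitem{KR} T. Klimsiak and M. Rzymowski, Reflected BSDEs with two optional barriers and monotone coefficient on general filtered space, arXiv:2001.06736.

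\bibitem{LM} J.-P. Lepeltier and M. A. Maingueneau, Le jeu de Dynkin en th\'eorie g\'en\'erale sans l'hypoth\`ese de Mokobodski, \emph{Stochastics} 13 (1984), 25--44.

\bibitem{Oshima} Y. Oshima, \emph{Semi-Dirichlet Forms and Markov Processes}, De Gruyter, 2013.

\bibitem{Pierre} M. Pierre, Probl\`emes d'\'evolution avec contraintes unilat\'erales et potentiels paraboliques, \emph{Comm. Partial Differential Equations} 4 (1979), 1149--1197.

\bibitem{Stettner} \L. Stettner, Zero-sum Markov games with stopping and impulsive strategies, \emph{Appl. Math. Optim.} 9 (1982), 1--24.

\bibitem{T} M. Topolewski, Reflected BSDEs with general filtration and two completely separated barriers, arXiv:1611.06745.

\bibitem{Walsh} J. B. Walsh, The perfection of multiplicative functionals, in: \emph{S\'eminaire de Probabilit\'es VI}, Lecture Notes in Math. 258, Springer, 1972, 233--242.

\bibitem{Zabczyk} J. Zabczyk, Stopping games for symmetric Markov processes, \emph{Probab. Math. Statist.} 4 (1984), 185--196.

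\end{thebibliography}
\end{document}
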